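# Edge pieces first: a short proof of the shotgun assembly threshold for lattice labelings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Liu determined the sharp threshold for recovering a uniformly random labeling of a $d$-dimensional box from the multiset of its patterns of side $r$. We give a short, self-contained proof of their full theorem, including the polynomial-time algorithm. A count modulo 4 picks out the patterns along the edges of the box, and a sweep then fills in the rest. The analysis of the algorithm uses only counting and union bounds.

## 1. Introduction

Let $\Lambda=\{0,\dots,n-1\}^d$, and let $\sigma:\Lambda\to\{1,\dots,q\}$ be a uniformly random labeling. All intervals below are intervals of integers. An *$s$-cube* is a set $A=x+[0,s)^d$ contained in $\Lambda$. Its *position* is $x$, and its *pattern* $\sigma[A]$ is the map $u\mapsto\sigma(x+u)$ on $[0,s)^d$.

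For $1\le r\le n$, the *deck* of $\sigma$ is the multiset of the patterns of all $r$-cubes. Its members are called *cards*. A labeling is *identifiable* if no other labeling has the same deck. We write "whp" for "with probability tending to 1 as $n\to\infty$".

**Theorem** (Ding and Liu [3, Theorem 1.1]). *Fix $d\ge1$, $q\ge2$ and $\epsilon>0$, and put $D=\max(d,2)$.*

*(a) If $r^d\ge(1+\epsilon)D\log_q n$, then whp $\sigma$ is identifiable and is recovered from its deck by a deterministic polynomial-time algorithm.*

*(b) If $r^d\le(1-\epsilon)D\log_q n$, then whp $\sigma$ is not identifiable.*

### Previous results

The case $d=1$ is due, in sharper form, to Dyer, Frieze and Suen [4] and to Arratia, Martin, Reinert and Waterman [1]. For $d\ge2$, Mossel and Ross [6] located the threshold up to a constant factor. The hard part of the theorem is (a) for $d\ge2$, and we know of three proofs.

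* **Ding and Liu [3]** grow the labeling from a corner. A coarse-grained percolation argument shows that only small holes remain. To fill the holes, they enumerate the ways in which a row of patterns can be copied elsewhere, with a separate lemma for copies that overlap.
* **Narayanan and Yap [7]** show, for $d=q=2$, that the threshold is concentrated on two values of $r$. They use an algorithm with look-ahead, analysed through constraint graphs and interface paths. They also replace the second moment proof of (b) in [3] by a simple count of decks.
* **Demidovich, Panichkin and Zhukovskii [2]** have the sharpest result for all $d,q\ge2$. They prove non-identifiability for $r\le(d\log_q n)^{1/d}-\epsilon$, and recovery in almost linear time for $r\ge(d\log_q n)^{1/d}+1/d+\epsilon$. They replace interface paths by a lemma on short paths in an auxiliary coloured digraph. Their proof also involves two kinds of extension step (one with look-ahead), a derandomisation, and verification runs.

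For non-uniform labels, see the recent work of Gaudio, Guan and Jin [5].

### What is new

Our contribution is a simpler proof of (a), based on two new arguments.

1. **The edges of the box can be read off modulo 4** (Section 3, Step 1). An $(r-1)$-cube along an edge of $\Lambda$ lies in one or two $r$-cubes. For every other $(r-1)$-cube this number is divisible by 4. So the edge patterns can be recognised *even when they also occur in the interior*. There are only $O(n)$ of them, and assembling them is as easy as the one-dimensional problem. Once the edges are known, one rule fills in everything else. No percolation, interface path or look-ahead is needed.

2. **A row of repeated patterns would make a whole cube predictable** (Lemma 2). Given the labels outside the last cube of such a row, fewer than $r^r$ labelings of that cube would be possible. This one count replaces the analysis of where the copies lie and how they overlap one another.

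The other ingredients are known. Extension through unique overlaps comes from [6]. Property (N) and the filling rule below are from [3]. The statement of Lemma 2 is a variant of [3, Proposition 3.5], and corners are recognised by their multiplicity in [3, Section 4]. For (b) we use the count of [7, 2] and the classical swap of interleaved repeats [8, 4, 3].

Everything we use is proved below. We do not reprove the finer threshold window of [7, 2] or the almost linear running time of [2].

## 2. Repeated patterns

In Sections 2 and 3 we assume the hypothesis of (a), so $r\to\infty$. Put $m=r-1$.

* A *tile* is an $m$-cube, and a *block* is an $(m-1)$-cube.
* A tile is *unique* if no other tile has the same pattern.
* An *edge tile* is a tile whose position has at most one coordinate outside $\{0,n-m\}$.

There are at most $d2^{d-1}n$ edge tiles. If $d=1$, every tile is an edge tile.

Put $p=q^{-(r-2)^d}$, $\lambda=n^Dp$ and $\delta=\epsilon/(2+2\epsilon)$. By hypothesis, for large $n$,

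$$\lambda\le q^{\,r^d/(1+\epsilon)-(r-2)^d}\le q^{-\delta r^d}.\tag{1}$$

**Lemma 1.** *Whp the following hold.*

* **(E)** *Distinct blocks contained in edge tiles have distinct patterns.*
* **(N)** *Distinct blocks whose positions are at $\ell_\infty$-distance less than $2r$ have distinct patterns.*
* **(M)** *No pattern occurs on more than $r$ blocks.*

*Proof.* Two distinct blocks $A$ and $A+t$ have the same pattern with probability $p$, even if they overlap. To see this, reveal the labels $\sigma(u)$ in increasing order of $\langle u,t\rangle$. For each $u\in A$, the fresh label $\sigma(u+t)$ must equal the earlier label $\sigma(u)$, which has conditional probability $1/q$.

Only $O(n)$ blocks are contained in edge tiles, so (E) fails with probability $O(n^2p)=O(\lambda)$. Similarly, (N) fails with probability at most $(4r)^dn^dp\le(4r)^d\lambda$. Both bounds tend to 0 by (1).

If (N) holds and (M) fails, then some $r+1$ pairwise disjoint blocks have the same pattern. This has probability at most

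$$n^{d(r+1)}p^r\le n^d\lambda^r\le q^{\,r^d-\delta r^{d+1}}\to0.\qquad\square$$

A *row* is a sequence of tiles $A_0,\dots,A_m$ with $A_s=A_0+se_j$, where $e_j$ is a coordinate vector. Note that $A_0$ and $A_m$ are disjoint.

**Lemma 2.** *If $d\ge2$, then whp every row contains a unique tile.*

*Proof.* Fix a row. Let $F$ be the event that (N) and (M) hold and no tile of this row is unique. Condition on all labels outside $A_m$. They determine $\sigma[A_0]$ and the set

$$\mathcal P=\{\sigma[A]: A\text{ is a tile disjoint from }A_m\}.$$

On $F$, every $\sigma[A_s]$ belongs to $\mathcal P$. Indeed, some other tile has the same pattern as $A_s$. By (N), its position is at distance at least $2r$ from that of $A_s$. It is therefore at distance at least $2r-m>m$ from the position of $A_m$, so this tile is disjoint from $A_m$.

Call the restriction of a tile pattern to $[0,m-1)^d$ its *prefix*. We may assume that at most $r$ members of $\mathcal P$ have any given prefix, since otherwise (M) fails and $F$ is impossible.

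The prefix of $\sigma[A_s]$ is the pattern of a block inside $A_{s-1}$, so it is determined by $\sigma[A_{s-1}]$. Thus, on $F$, there are at most $r$ choices for $\sigma[A_1]$, then at most $r$ choices for $\sigma[A_2]$, and so on. This leaves at most $r^m$ possibilities for $\sigma[A_m]$.

But $\sigma[A_m]$ is conditionally uniform among $q^{m^d}$ patterns. Hence $\mathbb P(F)\le r^mq^{-m^d}\le r^rp$. There are at most $dn^d$ rows, and since $d\ge2$, (1) gives

$$dn^d\,r^rp= d\,r^r\lambda\le d\,r^r\,2^{-\delta r^2}\to0.$$

As (N) and (M) hold whp, the lemma follows. $\square$

## 3. Proof of (a)

Assume (E) and, if $d\ge2$, that every row contains a unique tile. By Lemmas 1 and 2, these assumptions hold whp. We recover $\sigma$ from its deck in two steps.

### Step 1: the edges

From every card take its $2^d$ subpatterns of side $m$, and pool all of them into one multiset. Each tile contributes its pattern once for every $r$-cube containing it.

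The tile at position $x$ lies in the $r$-cube at position $y$ exactly when $y_i\in\{x_i-1,x_i\}$ for every $i$. Since $0\le y_i<n-m$, there is one choice of $y_i$ if $x_i\in\{0,n-m\}$, and there are two otherwise. So an edge tile contributes 1 or 2 copies of its pattern, while every other tile contributes a multiple of 4 copies. By (E), the edge tiles have distinct patterns. Therefore:

> A pattern occurs on an edge tile if and only if its multiplicity in the pool is not divisible by 4.

It remains to find the positions of these patterns. Let $P$ and $P'$ be the patterns of the edge tiles at positions $x$ and $x'$. The condition

$$P(u+e_i)=P'(u)\quad\text{for all }u\in[0,m-1)^d$$

says that the blocks at $x+e_i$ and $x'$ have the same pattern. By (E), it holds if and only if $x'=x+e_i$. So we can tell which edge patterns are neighbours, and in which direction.

The positions of the edge tiles form a connected subset of $\mathbb Z^d$, namely the edges of the cube $[0,n-m]^d$. Hence we obtain all these positions up to a common translation. The translation is fixed by the fact that each coordinate has minimum 0.

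We now know $\sigma$ on every edge tile. If $d=1$, the recovery is complete.

### Step 2: the sweep

Apply the following rule for as long as it yields new labels.

> If $B$ is an $r$-cube and exactly one card agrees with the labels already known in $B$, copy that card onto $B$.

The rule never makes a mistake, because the true card $\sigma[B]$ always agrees with the known labels. We show that it labels every vertex.

Call a coordinate of a vertex *outer* if it lies in one of the end intervals $[0,m)$ and $[n-m,n)$, and *inner* otherwise. Let $\bar u$ be the vertex $u$ with its outer coordinates replaced by 0.

Suppose that some vertices are still unknown when the rule stops. Choose an unknown $v$ for which $\bar v$ is lexicographically least. A vertex with at most one inner coordinate lies in an edge tile, so $v$ has at least two. Let $i<j$ be the indices of its first two inner coordinates. Define

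$$I_l=\begin{cases}[v_l-m,\,v_l)&\text{if }v_l\text{ is inner},\\ \text{an end interval containing }v_l&\text{if }v_l\text{ is outer},\end{cases}$$

and put

$$A_s=(I_1\times\dots\times I_d)+se_j\qquad(0\le s\le m).$$

Inner coordinates lie in $[m,n-m)$, so these sets are contained in $\Lambda$ and form a row.

Every $u\in A_s$ has $\bar u_l=0=\bar v_l$ for $l<i$, and $\bar u_i\le u_i<v_i=\bar v_i$. By the choice of $v$, all labels in the row are therefore known.

Take a unique tile $A_s$ in this row. In each coordinate, $A_s\cup\{v\}$ spans at most $m+1=r$ consecutive values, so some $r$-cube $B$ contains both $A_s$ and $v$. Since $A_s$ is known and unique, exactly one card agrees with the known labels in $B$. The rule then labels $v$, a contradiction.

### Running time

Step 1 needs only pairwise comparisons among $O(n^d)$ patterns. Step 2 has at most $n^d$ rounds, each comparing at most $n^d$ cubes with at most $n^d$ cards. The algorithm thus runs in polynomial time. On any deck for which a step cannot be completed, we let it report failure.

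### Identifiability

Let $S$ be the set of labelings that the algorithm recovers correctly. We have shown that $\mathbb P(\sigma\notin S)\to0$.

Distinct members of $S$ have distinct decks. So each non-identifiable member of $S$ shares its deck with a labeling outside $S$, and different members give different such labelings. Since $\sigma$ is uniform,

$$\mathbb P(\sigma\text{ is not identifiable})\le2\,\mathbb P(\sigma\notin S)\to0.$$

This proves (a). $\square$

## 4. Proof of (b)

**The case $d\ge2$.** A deck assigns a multiplicity in $[0,n^d]$ to each of the $q^{r^d}\le n^{(1-\epsilon)d}$ possible cards. Distinct identifiable labelings have distinct decks. Hence

$$\mathbb P(\sigma\text{ is identifiable})\le(n^d+1)^{n^{(1-\epsilon)d}}\,q^{-n^d}\to0.$$

**The case $d=1$.** Here $q^r\le n^{2-2\epsilon}$, so $r=O(\log n)$. View $\sigma$ as a word, and put $\ell=\lfloor n/(4r)\rfloor$. Cut its first $4\ell r$ letters into four consecutive groups, each consisting of $\ell$ words of length $r$. These $4\ell$ words are independent and uniform.

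For a word $w$, let $w^+$ be obtained by adding 1 modulo $q$ to its last letter. Let $Z$ count the pairs formed by a word $w$ of group 1 and a word $w'$ of group 3 with $w'=w^+$. Then $Z$ is a sum of $\ell^2$ indicators, each of mean $q^{-r}$. They are pairwise independent, because of any two different pairs, each uses a word that the other does not. Chebyshev's inequality gives

$$\mathbb P(Z=0)\le q^r/\ell^2=O(r^2n^{-2\epsilon})\to0.$$

The same holds for groups 2 and 4. So whp we can write

$$\sigma=U\,a\,X\,b\,V\,a\,Y\,b\,W,$$

where $a$ and $b$ have length $r-1$, and $X$ and $Y$ are nonempty and begin with different letters. The word

$$\sigma'=U\,a\,Y\,b\,V\,a\,X\,b\,W$$

is then different from $\sigma$. Both words are built from the five pieces $Ua$, $aXb$, $bVa$, $aYb$ and $bW$, with consecutive pieces overlapping in exactly $r-1$ letters. Each window of length $r$ lies in exactly one piece, so $\sigma$ and $\sigma'$ have the same deck. This proves (b). $\square$

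**Remark.** We used that $q$ is fixed only to ensure that $r\to\infty$ in (a). The same proof therefore applies whenever $2\le q=n^{o(1)}$.
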